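\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ctw}{\mathbf{ctw}}
\newcommand{\mc}{\mathbf{mc}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\maxcut}{\textsc{Max-Cut}}
\newcommand{\cutwidth}{\textsc{Cutwidth}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
#1\\ \textbf{Input:} #2\\ \textbf{Task:} #3\end{minipage}}\medskip}

\title{Computing the cutwidth of a semi-complete digraph\\ as fast as a maximum cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin and Pilipczuk gave a $2^{O(\sqrt{k\log k})}\cdot n^{O(1)}$-time algorithm that tests whether an $n$-vertex semi-complete digraph has cutwidth at most $k$. We reduce this problem, deterministically and in time $2^{o(\sqrt k)}\cdot n^{O(1)}$, to \maxcut{} on graphs with $(\sqrt8+o(1))\sqrt k$ vertices and polynomially bounded weights. This gives running time $2^{c\sqrt k}\cdot n^{O(1)}$ for every $c>\sqrt8\,\omega/3$, where $\omega$ is the exponent of matrix multiplication. With the recent bound $\omega\le 9/4$ we get $2^{2.13\sqrt k}\cdot n^{O(1)}$, and also $O(1.682^n)$. No algorithm that lists all $k$-cuts can have $c<3.7$. A converse reduction shows that the constant $\sqrt8$ is the right one for a class of dense \maxcut{} instances. It also shows that running time $2^{o(\sqrt k)}\cdot n^{O(1)}$ would put \maxcut{} on all graphs in time subexponential in the number of vertices.
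\end{abstract}

\section{Introduction}\label{sec:intro}

A digraph without loops and parallel arcs is \emph{semi-complete} if every two of its vertices are joined either by a single arc or by a \emph{digon}, that is, by two arcs of opposite directions. A \emph{tournament} is a semi-complete digraph with no digons. The \emph{width} of a vertex ordering is the largest number of arcs entering one of its prefixes, and the \emph{cutwidth} $\ctw(T)$ is the least width of an ordering of $T$. Chudnovsky, Fradkin, and Seymour~\cite{CFS} proved that a class of semi-complete digraphs has bounded cutwidth exactly when it excludes some digraph as an immersion. This is the starting point of the proof that tournaments are well-quasi-ordered by immersion~\cite{CS}.

Sorting by degrees gives an optimal ordering of a tournament, and a $2$-approximate one of a semi-complete digraph; both facts are due to Fradkin~\cite{Fradkin}, see also~\cite{BPP}. For the exact problem, Pilipczuk~\cite{Pil} showed how to decide whether $\ctw(T)\le k$ in time $2^{O(k)}\cdot n^2$. Fomin and Pilipczuk~\cite{FP} lowered the dependence on $k$ to $2^{O(\sqrt{k\log k})}$ by listing all \emph{$k$-cuts}, the vertex sets entered by at most $k$ arcs. They asked whether the factor $\sqrt{\log k}$ is needed. Misra, Saurabh, Sharma, and Zehavi~\cite{MSSZ} carried their method over to digraphs of bounded independence number. We know of no published improvement for semi-complete digraphs, either on the bound of~\cite{FP} or on the $2^n\cdot n^{O(1)}$ time of dynamic programming over subsets.

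Barbero, Paul, and Pilipczuk~\cite{BPP} proved that the problem is NP-hard, and that the Exponential Time Hypothesis (ETH) excludes running time $2^{o(\sqrt k)}\cdot n^{O(1)}$. Two recent preprints~\cite{Claude,OpenAI-ETH} refute ETH, so this lower bound can no longer be relied on. They have led to $2^{o(n)}$-time algorithms for several layout problems, including pathwidth and bandwidth~\cite{Tan}. They are not known to help with maximum satisfiability on dense instances; see the discussion in~\cite{ALPPW}.

\paragraph{Our results and techniques.}
We show that, up to lower-order terms, deciding whether $\ctw(T)\le k$ is no harder than weighted \maxcut{} on $\sqrt{8k}$ vertices (Theorem~\ref{thm:reduction}). Combined with the algorithm of Williams~\cite{Williams}, this gives deterministic running time
\[
2^{c\sqrt k}\cdot n^{O(1)}\qquad\text{for every } c>\frac{\sqrt8\,\omega}{3}
\]
(Theorem~\ref{thm:main}). One may take $c=2.24$ using $\omega<2.372$~\cite{ADVXXZ}, and $c=2.13$ using the recent bound $\omega\le9/4$~\cite{OpenAI-MM,Li}. Exhaustive search for the maximum cuts already gives $c=2.83$. The same reduction computes the cutwidth in time $O(1.73^n)$ or $O(1.682^n)$, depending on the bound used for $\omega$.

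Thus the factor $\sqrt{\log k}$ is not needed. Moreover, these running times cannot be reached by any better estimate on the number of $k$-cuts. By the correspondence with integer partitions from~\cite{FP}, the transitive tournament on $2k$ vertices has at least as many $k$-cuts as $k$ has partitions, and this number exceeds $2^{3.7\sqrt k}$ for large $k$~\cite{HR}.

We also give a reduction in the opposite direction (Theorem~\ref{thm:converse}). Any improvement of the constant $\sqrt8\,\omega/3$ would beat the exponent $\omega/3$ of Williams on the $h$-vertex graphs that have even degrees and $o(h^2)$ non-edges. Furthermore, the two reductions together give the implications
\begin{align*}
&\maxcut\text{ with polynomial weights is solvable in time } 2^{o(h)}\\
&\qquad\Longrightarrow\ \cutwidth\text{ is solvable in time } 2^{o(\sqrt k)}\cdot n^{O(1)}\\
&\qquad\Longrightarrow\ \text{unweighted }\maxcut\text{ is solvable in time } 2^{o(h)}.
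\end{align*}
We do not obtain running time $2^{o(\sqrt k)}\cdot n^{O(1)}$ in general. We do derive it from the refutation of ETH when every vertex lies on a bounded number of digons (Theorem~\ref{thm:sparse}).

The idea is to look only at the \emph{peaks} of an optimal ordering, the prefixes at which the number of entering arcs has a local maximum. Between the peaks one can proceed greedily. Call the \emph{slope} of a vertex the change in the cut size caused by adding it to the prefix. In a suitably chosen ordering, the slopes at a peak nearly determine the peak, and they can be estimated from a small sample. The sample leaves only about $\sqrt{8k}$ vertices undecided, all with slopes close to zero.

Semi-completeness now enters: adding any vertex to a prefix lowers the slope of \emph{every} other vertex. Hence, $O(k^{2/5})$ steps after the peak, all undecided vertices can be absorbed for free, and it no longer matters how they were split. So a peak can be exchanged for any set that has no larger cut size and agrees with it on $O(k^{2/5})$ linear equations. Finding such a set is one instance of \maxcut.

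Several tools come from earlier work. The language of $k$-cuts is that of~\cite{FP}, and degree orderings are used as in~\cite{Fradkin,Pil}. The pieces of the ordering are glued by the crusade argument of Bienstock and Seymour~\cite{BS}. Our choice of the ordering imitates Gabai's thin position~\cite{Gabai}, and the greedy steps are a simple case of Tamaki's commitments~\cite{Tamaki}. Slopes are estimated by the exhaustive sampling of Arora, Karger, and Karpinski~\cite{AKK}, and Lemma~\ref{lem:rows} is a variant of the adaptive row selection of Deshpande et al.~\cite{DRVW}. The converse reduction adapts the classical complementation argument for undirected layout problems~\cite{GJS,Gavril}. The main new ingredient is the exchange of peaks (Lemma~\ref{lem:exchange}).

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines the two problems and recalls what we need about them. Section~\ref{sec:peaks} contains the combinatorial lemmata on peaks. The algorithms are given in Section~\ref{sec:algorithms} and the converse reduction in Section~\ref{sec:converse}. Section~\ref{sec:conclusions} lists what remains open.

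\section{Preliminaries}\label{sec:prelim}

Throughout, $T$ is a semi-complete digraph with vertex set $V$ of size $n\ge2$. We write $E(X,Y)$ for the set of arcs with tail in $X$ and head in $Y$, and $d^-(v)$ for the indegree of $v$. The notation $\|\cdot\|$ stands for the Euclidean norm of a vector and for the operator norm of a matrix, and $\|\cdot\|_F$ for the Frobenius norm. All algorithms are deterministic.

\subsection{\cutwidth}

\begin{definition}
For $X\subseteq V$ let $f(X)=|E(V\setminus X,X)|$. The set $X$ is a \emph{$k$-cut} if $f(X)\le k$. An ordering $(v_1,\ldots,v_n)$ of $V$ has \emph{prefixes} $X_i=\{v_1,\ldots,v_i\}$, $0\le i\le n$, and \emph{width} $\max_i f(X_i)$. The least width of an ordering is denoted by $\ctw(T)$.
\end{definition}

\problembox{\cutwidth}{A semi-complete digraph $T$ and an integer $k$.}{Find an ordering of width at most $k$, or report that $\ctw(T)>k$.}

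We assume $2\le k\le n^2$. For smaller $k$ the algorithm of~\cite{FP} is polynomial, and for larger $k$ every ordering will do.

A \emph{$k$-crusade} is a sequence of $k$-cuts $\emptyset=C_0,C_1,\ldots,C_\ell=V$ with $|C_i\setminus C_{i-1}|\le1$ for all $i$. One step of a crusade may remove any number of vertices. The next lemma is the argument of Bienstock and Seymour~\cite{BS} in algorithmic form.

\begin{lemma}\label{lem:crusade}
A $k$-crusade of length $\ell$ can be turned into an ordering of width at most $k$ in time polynomial in $\ell$ and $n$.
\end{lemma}
\begin{proof}
Suppose that $C_{i-1}\not\subseteq C_i$; then $2\le i\le\ell-1$. The cut function $f$ is submodular, so either $f(C_{i-1}\cap C_i)\le f(C_{i-1})$ or $f(C_{i-1}\cup C_i)<f(C_i)$. In the first case replace $C_{i-1}$ by $C_{i-1}\cap C_i$. Otherwise replace $C_i$ by $C_{i-1}\cup C_i$. Either way we obtain a $k$-crusade, and the nonnegative integer $\sum_j\big((n+1)f(C_j)+|C_j|\big)$ decreases. After polynomially many replacements the sets are nested, and then they are the prefixes of an ordering, possibly with repetitions.
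\end{proof}

\subsection{\maxcut}

\begin{definition}
Let $H$ be an undirected graph with nonnegative integer edge weights. For $X\subseteq V(H)$, let $\cut_H(X)$ be the total weight of the edges with exactly one end in $X$. We put $\mc(H)=\max_X\cut_H(X)$. An \emph{unweighted} graph is a simple graph with all weights equal to $1$.
\end{definition}

\problembox{\maxcut}{A graph $H$ with $h$ vertices and nonnegative integer weights at most $W$.}{Find a set $X$ with $\cut_H(X)=\mc(H)$.}

\begin{theorem}[Williams~\cite{Williams}]\label{thm:williams}
For every $\varepsilon>0$, \maxcut{} can be solved in time $2^{(\omega/3+\varepsilon)h}\cdot W^{O(1)}$.
\end{theorem}

Here $\omega$ is the exponent of matrix multiplication in characteristic zero. The bound $\omega<2.372$ is proved in~\cite{ADVXXZ}, and the bound $\omega\le9/4$ in the preprints~\cite{OpenAI-MM,Li}. We use them only to state numerical values.

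\section{Peaks of semi-complete digraphs}\label{sec:peaks}

In this section we show that the peaks of some optimal ordering have short approximate descriptions, and that any cheapest set matching such a description can be used in place of the peak. We fix the parameters
\[
\tau=\lceil k^{2/5}\rceil,\qquad \theta=2\tau+2,\qquad s=\theta+2\tau,\qquad m=\lfloor\sqrt{8k}\rfloor+4\theta+2 .
\]

\subsection{Definitions}

For distinct vertices $u,v$, let $w(u,v)\in\{1,2\}$ be the number of arcs between them. Put $w(v,v)=0$, $w(v,X)=\sum_{u\in X}w(u,v)$, and $e(X)=|E(X,X)|$. Note that $e(X)\ge\binom{|X|}2$.

\begin{definition}
The \emph{slope} of a vertex $v\in V$ at a set $X\subseteq V$ is $g_X(v)=d^-(v)-w(v,X)$.
\end{definition}

Slopes do not increase as the set grows. More precisely, if $X\subseteq X'$ and $v\notin X'\setminus X$, then
\begin{equation}\label{eq:drift}
|X'\setminus X|\ \le\ g_X(v)-g_{X'}(v)\ \le\ 2|X'\setminus X| .
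\end{equation}

\begin{lemma}\label{lem:slopes}
For all $X,R\subseteq V$ we have
\begin{align}
f(X\cup R)&=f(X)+\sum_{v\in R}g_X(v)-e(R)&&\text{if } R\cap X=\emptyset,\label{eq:add}\\
f(X\setminus R)&=f(X)-\sum_{v\in R}g_X(v)-e(R)&&\text{if } R\subseteq X.\label{eq:remove}
\end{align}
\end{lemma}
\begin{proof}
We have $f(X)=\sum_{v\in X}d^-(v)-e(X)$. In the first case $e(X\cup R)=e(X)+\sum_{v\in R}w(v,X)+e(R)$, and in the second $e(X\setminus R)=e(X)-\sum_{v\in R}w(v,X)+e(R)$.
\end{proof}

In particular, in any ordering, $f(X_i)-f(X_{i-1})=g_{X_{i-1}}(v_i)=g_{X_i}(v_i)$. The following consequence is the source of the constant $\sqrt8$.

\begin{lemma}\label{lem:flat}
If $X$ is a $k$-cut, then at most $m$ vertices $v$ satisfy $|g_X(v)|\le\theta$.
\end{lemma}
\begin{proof}
Let $R$ consist of all such vertices outside $X$, or of all such vertices inside $X$. Since $f$ is nonnegative, Lemma~\ref{lem:slopes} gives $0\le k+\theta|R|-\binom{|R|}2$. So $|R|(|R|-2\theta-1)\le2k$, and hence $|R|\le\sqrt{2k}+2\theta+1$. Add the two bounds.
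\end{proof}

\subsection{Peaks of a thin ordering}

\begin{definition}
An ordering is \emph{thin} if it minimizes $\sum_{i=1}^{n-1}n^{f(X_i)}$. A prefix $X_t$, $1\le t\le n-1$, is a \emph{peak} if $f(X_{t-1})\le f(X_t)\ge f(X_{t+1})$. A set $X$ is \emph{critical} if $g_X(v)\ge-2$ for all $v\notin X$ and $g_X(v)\le2$ for all $v\in X$.
\end{definition}

\begin{lemma}\label{lem:thin}
A thin ordering has width $\ctw(T)$, and each of its peaks is critical.
\end{lemma}
\begin{proof}
For an ordering of width $\kappa$ the sum lies in $[n^\kappa,n^{\kappa+1})$, which proves the first claim.

Let $X_t$ be a peak, and suppose that $g_{X_t}(v_j)\le-3$ for some $j>t$. By~\eqref{eq:drift}, $g_{X_i}(v_j)<0$ for all $i$ with $t-1\le i<j$. Move $v_j$ to position $t$. The only prefixes that change are those of lengths $i=t,\ldots,j-1$, and they become $X_{i-1}\cup\{v_j\}$. Let $\kappa=\max_{t\le i\le j-1}f(X_i)$. Since $f(X_{t-1})\le f(X_t)$, each changed prefix satisfies
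\[
f(X_{i-1}\cup\{v_j\})<f(X_{i-1})\le\kappa .
\]
The changed prefixes contributed at least $n^\kappa$ to the sum, and now they contribute at most $(n-1)n^{\kappa-1}$. This contradicts thinness.

The condition for $v\in X_t$ follows by symmetry. Indeed, reversing all arcs and the ordering replaces each prefix by its complement, preserves its value of $f$, and negates all slopes.
\end{proof}

\subsection{Locating the critical $k$-cuts}

Delete one arc from every digon of $T$ to obtain a tournament $T_0$, and sort the vertices by nondecreasing indegree in $T_0$. Let $B_j$ be the set of the first $j$ vertices, with $B_j=\emptyset$ for $j<0$ and $B_j=V$ for $j>n$.

\begin{lemma}\label{lem:window}
Assume $\ctw(T)\le k$, and let $X$ be a $k$-cut of $T$ of size $t$. Then $B_{t-2k}\subseteq X\subseteq B_{t+2k}$ and $|X\triangle B_t|\le\sqrt{8k}$.
\end{lemma}
\begin{proof}
In $T_0$, the number of arcs entering a set of size $j$ is the sum of its indegrees minus $\binom j2$, so it is minimized by $B_j$. Every $k$-cut of $T$ is a $k$-cut of $T_0$, and $T$ has $k$-cuts of all sizes. Hence $X$ and all the sets $B_j$ are $k$-cuts of $T_0$. An arc of $T_0$ between $X\setminus B_j$ and $B_j\setminus X$ enters $X$ or enters $B_j$. Therefore
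\[
|X\setminus B_j|\cdot|B_j\setminus X|\le2k .
\]
For $j=t$ the two factors are equal, so each is at most $\sqrt{2k}$. For $j=t\pm2k$ in the range $[0,n]$ they differ by $2k$, so the smaller one is zero.
\end{proof}

Define the \emph{window} $U_t=B_{t+2k+s}\setminus B_{t-2k-s}$. It has at most $4k+2s=O(k)$ vertices.

\begin{lemma}\label{lem:containers}
For $1\le t\le n-1$ one can compute, in time $2^{O(k^{1/5}\log^2k)}\cdot n^{O(1)}$, a family $\mathcal C_t$ of $2^{O(k^{1/5}\log^2k)}$ pairs of disjoint vertex sets with the following property. If $\ctw(T)\le k$ and $X$ is a critical $k$-cut of size $t$, then some $(L_0,Z_0)\in\mathcal C_t$ satisfies
\[
L_0\subseteq X\subseteq L_0\cup Z_0\qquad\text{and}\qquad |g_X(v)|\le\theta\ \text{ for all } v\in Z_0 .
\]
\end{lemma}
\begin{proof}
Let $r=\lceil64k\tau^{-2}\ln(2|U_t|+1)\rceil=O(k^{1/5}\log k)$. Put $\epsilon(u)=-1$ for $u\in B_t$ and $\epsilon(u)=1$ otherwise. For every integer $0\le d\le\sqrt{8k}$ and every sequence $u_1,\ldots,u_r\in U_t$, define
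\[
\tilde g(v)=g_{B_t}(v)-\frac dr\sum_{i=1}^r\epsilon(u_i)\,w(u_i,v),
\]
and include in $\mathcal C_t$ the pair
\[
L_0=B_{t-2k-s}\cup\{v\in U_t:\tilde g(v)<-\tau-2\},\qquad Z_0=\{v\in U_t:|\tilde g(v)|\le\tau+2\}.
\]
The bounds on the size and on the running time are immediate.

Let $X$ be as in the statement, and put $D=X\triangle B_t$ and $d=|D|$. By Lemma~\ref{lem:window} we have $D\subseteq U_t$ and $d\le\sqrt{8k}$. Moreover, $g_X(v)=g_{B_t}(v)-\sum_{u\in D}\epsilon(u)w(u,v)$. We claim that some sequence gives $|\tilde g(v)-g_X(v)|\le\tau$ for all $v\in U_t$. For $d=0$ every sequence does. Otherwise draw the $u_i$ from $D$ uniformly and independently. Then $\tilde g(v)$ has mean $g_X(v)$, and the summands $\epsilon(u_i)w(u_i,v)$ lie in $[-2,2]$. By Hoeffding's inequality~\cite{Hoeffding},
\[
\Pr\big[\,|\tilde g(v)-g_X(v)|>\tau\,\big]\le2\exp\Big(-\frac{r\tau^2}{8d^2}\Big)\le\frac2{2|U_t|+1},
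\]
and the claim follows by the union bound.

Take the pair given by such a sequence. By Lemma~\ref{lem:window}, $X\setminus U_t=B_{t-2k-s}$. A vertex $v\in L_0\cap U_t$ has $g_X(v)<-2$, so it lies in $X$ because $X$ is critical. A vertex $v\in X\cap U_t$ has $g_X(v)\le2$, so $\tilde g(v)\le\tau+2$ and $v\in L_0\cup Z_0$. Finally, $|g_X(v)|\le2\tau+2=\theta$ on $Z_0$.
\end{proof}

\subsection{Templates}

We need to control the slopes of all undecided vertices by few equations. This cannot be done for each vertex separately, but it can be done in the Euclidean norm.

\begin{lemma}\label{lem:rows}
Let $M$ be a real matrix with rows and columns indexed by a set $Z$. There is a set $S\subseteq Z$ of size at most $\|M\|_F^4/\tau^4$ such that $\|Mz\|\le\tau\|z\|$ whenever $Mz$ vanishes on $S$.
\end{lemma}
\begin{proof}
We build $S$ starting from the empty set. Let $\Pi$ be the orthogonal projection onto the space of vectors $z$ for which $Mz$ vanishes on the current set $S$. Let $A=M\Pi$, with rows $a_v$, and let $\Phi=\sum_v\|a_v\|^2\le\|M\|_F^2$. If $\|A\|\le\tau$, we are done.

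Suppose that $\|A\|>\tau$. Adding to $S$ an index $v$ with $a_v\ne0$ replaces every row of $A$ by its projection orthogonal to $a_v$. This decreases $\Phi$ by
\[
\frac{\sum_u\langle a_u,a_v\rangle^2}{\|a_v\|^2}.
\]
Summed over $v$, the numerators give $\|AA^{\mathsf T}\|_F^2\ge\|A\|^4>\tau^4$, and the denominators give at most $\|M\|_F^2$. So some $v$ decreases $\Phi$ by more than $\tau^4/\|M\|_F^2$, and we add it. As $\Phi\ge0$, the process stops after at most $\|M\|_F^4/\tau^4$ steps.
\end{proof}

\begin{definition}
A \emph{template} is a tuple $(L,Z,P,Q,S,b,\beta)$. Here $L,Z,P$ are pairwise disjoint vertex sets, $Q\subseteq L$, and $S\subseteq Z$. The sets $P$ and $Q$ are linearly ordered, $b$ is an integer, and $\beta\colon S\cup P\cup Q\to\mathbb Z$. A set $Y$ \emph{fits} the template if
\[
L\subseteq Y\subseteq L\cup Z,\qquad |Y\cap Z|=b,\qquad w(v,Y\cap Z)=\beta(v)\ \text{ for all } v\in S\cup P\cup Q .
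\]
A \emph{solution} of the template is a fitting $k$-cut that minimizes $f$ among all fitting sets.
\end{definition}

Any two sets that fit the same template have the same size, and the same slopes on $S\cup P\cup Q$. Let $M_Z$ denote the matrix $(w(u,v))_{u,v\in Z}$.

\begin{definition}\label{def:describes}
A template \emph{describes} the prefix $X_t$ of an ordering $(v_1,\ldots,v_n)$ if
\begin{enumerate}
\item[(i)] $X_t$ fits the template;
\item[(ii)] $P=(v_{t+1},\ldots,v_{\min(t+s,n)})$ and $Q=(v_{\max(t-s,0)+1},\ldots,v_t)$;
\item[(iii)] $|g_{X_t}(v)|\le\theta$ for all $v\in Z$;
\item[(iv)] $\|M_Zz\|\le\tau\|z\|$ for every $z\in\mathbb R^Z$ such that $M_Zz$ vanishes on $S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:templates}
In time $2^{O(k^{2/5}\log k)}\cdot n^{O(1)}$ one can compute a family $\mathcal T$ of $2^{O(k^{2/5}\log k)}\cdot n$ templates with the following properties.
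\begin{enumerate}
\item[(a)] Every template in $\mathcal T$ has $|Z|\le m$ and $|S\cup P\cup Q|=O(k^{2/5})$. The number $b$, the values of $\beta$, and the slopes $g_L(v)$ for $v\in Z$ have absolute value at most $\theta+2m$.
\item[(b)] If $\ctw(T)\le k$, then every peak of every thin ordering is described by a template in $\mathcal T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Go through all $t$, all pairs $(L_0,Z_0)\in\mathcal C_t$ with $|Z_0|\le m$, and all sequences $P,Q$ of at most $s$ distinct vertices of $U_t$. Put $L=L_0\cup Q$ and $Z=Z_0\setminus(P\cup Q)$. Then go through all sets $S\subseteq Z$ of size at most $16m^4/\tau^4=O(k^{2/5})$, all $b\in\{0,\ldots,m\}$, and all $\beta$ with values in $\{0,\ldots,2m\}$. Keep the tuple if it is a template and $|g_L(v)|\le\theta+2m$ on $Z$. Apart from $t$ and $(L_0,Z_0)$, we make $O(k^{2/5})$ choices with $O(k)$ options each. This proves the size bound and~(a).

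For (b), let $X=X_t$ be a peak of a thin ordering. By Lemma~\ref{lem:thin} it is a critical $k$-cut. Take the pair $(L_0,Z_0)$ given by Lemma~\ref{lem:containers}; Lemma~\ref{lem:flat} shows that $|Z_0|\le m$. Choose $P$ and $Q$ as in~(ii). They lie in $U_t$, by Lemma~\ref{lem:window} applied to the prefixes $X_{\min(t+s,n)}$ and $X_{\max(t-s,0)}$. Since $Q\subseteq X$ and $P\cap X=\emptyset$, the sets $L,Z,P$ are disjoint and $L\subseteq X\subseteq L\cup Z$. Condition (iii) holds because $Z\subseteq Z_0$. As $\|M_Z\|_F^2\le4m^2$, Lemma~\ref{lem:rows} gives a set $S$ of the allowed size that satisfies~(iv). Choose $b$ and $\beta$ so that $X$ fits. Finally, for $v\in Z$ we have $|g_L(v)|=|g_X(v)+w(v,X\cap Z)|\le\theta+2m$, so this template is kept.
\end{proof}

\subsection{Exchanging a peak}

Given a template and a set $Y$ that fits it, we define an ordering $\pi(Y)$ of $V$. It consists of six blocks, listed from left to right, with ties broken arbitrarily.
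\begin{enumerate}
\item The set $L\setminus Q$, ordered from right to left as follows: start with $C=L\setminus Q$, and repeatedly delete from $C$ a vertex $v$ with the largest $g_C(v)$.
\item The set $Z\cap Y$, by nondecreasing $g_Y$.
\item The set $Q$, in its given order.
\item The set $P$, in its given order.
\item The set $Z\setminus Y$, by nondecreasing $g_Y$.
\item The remaining vertices, ordered from left to right as follows: start with $C=L\cup Z\cup P$, and repeatedly add to $C$ a vertex $v\notin C$ with the smallest $g_C(v)$.
\end{enumerate}
The first three blocks together form $Y$. The next lemma says that $\pi(Y)$ gets over the whole hill around the described peak.

\begin{lemma}\label{lem:exchange}
Consider an ordering of width at most $k$, and indices $a\le t\le a'$ such that $f(X_i)$ is nondecreasing for $a\le i\le t$ and nonincreasing for $t\le i\le a'$. Suppose that a template describes $X_t$, and that $Y$ fits this template and satisfies $f(Y)\le f(X_t)$. Then $\pi(Y)$ has prefixes $Y^-\subseteq Y\subseteq Y^+$ such that $Y^-\subseteq X_a$, $X_{a'}\subseteq Y^+$, and all prefixes of $\pi(Y)$ from $Y^-$ to $Y^+$ are $k$-cuts.
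\end{lemma}
\begin{proof}
Write $X=X_t$, and let $z\in\mathbb R^Z$ be the indicator vector of $Y\cap Z$ minus that of $X\cap Z$. Then $(M_Zz)_v=g_X(v)-g_Y(v)$ for $v\in Z$, and this vanishes on $S$. Since $|X|=|Y|$, condition (iv) gives
\[
\|M_Zz\|\le\tau\sqrt{2\delta},\qquad\text{where }\delta=|X\setminus Y|=|Y\setminus X| .
\]
By (iii) and the Cauchy--Schwarz inequality, every $R\subseteq Z$ with $|R|\ge\delta$ satisfies
\begin{equation}\label{eq:average}
\sum_{v\in R}|g_Y(v)|\ \le\ \theta|R|+\sqrt{|R|}\cdot\tau\sqrt{2\delta}\ \le\ s|R| .
\end{equation}
We first move from $Y$ to the right.

\emph{Block 4.} Let $P'$ be an initial segment of $P$. The slopes at $X$ and at $Y$ agree on $P$, so~\eqref{eq:add} gives $f(Y\cup P')-f(Y)=f(X\cup P')-f(X)$. As $X\cup P'$ is a prefix of the given ordering, $f(Y\cup P')\le k$.

\emph{Block 5.} Let $R=Z\setminus Y$. If $|P|<s$, then $X\cup P=V$, so $X=L\cup Z$; this forces $Y=X$, and the block is empty. So assume that $|P|=s$. Since $X\setminus Y\subseteq R$, inequality~\eqref{eq:average} applies to $R$. The block is sorted by $g_Y$, so each of its initial segments $R'$ satisfies $\sum_{v\in R'}g_Y(v)\le s|R'|$. By~\eqref{eq:drift}, $g_{Y\cup P}(v)\le g_Y(v)-s$ for $v\in R$. Hence~\eqref{eq:add} yields
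\[
f(Y\cup P\cup R')\le f(Y\cup P)+\sum_{v\in R'}\big(g_Y(v)-s\big)\le f(Y\cup P)\le k .
\]

\emph{Block 6.} We have reached the $k$-cut $L\cup Z\cup P$, which contains $X$. Suppose that the current prefix $C\supseteq X$ does not yet contain $X_{a'}$. Let $i$ be the least index with $v_i\notin C$; then $t<i\le a'$ and $X_{i-1}\subseteq C$. Thus
\[
g_C(v_i)\le g_{X_{i-1}}(v_i)=f(X_i)-f(X_{i-1})\le0,
\]
and the next greedy step does not increase $f$. Let $Y^+$ be the first prefix that contains both $L\cup Z\cup P$ and $X_{a'}$.

Now we move from $Y$ to the left. For a final segment $Q'$ of $Q$, equation~\eqref{eq:remove} gives $f(Y\setminus Q')\le f(X\setminus Q')\le k$. If $|Q|<s$, then $Q=L=X=Y$ and the first two blocks are empty. Otherwise~\eqref{eq:average} applies to $R=Z\cap Y\supseteq Y\setminus X$, so each final segment $R'$ of block~2 satisfies $\sum_{v\in R'}g_Y(v)\ge-s|R'|$. Since $g_{Y\setminus Q}(v)\ge g_Y(v)+s$ on $R$, equation~\eqref{eq:remove} gives $f(Y\setminus(Q\cup R'))\le f(Y\setminus Q)\le k$.

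We arrive at the $k$-cut $L\setminus Q\subseteq X$. Suppose that the current prefix $C\subseteq X$ is not contained in $X_a$, and let $i$ be the largest index with $v_i\in C$. Then $a<i\le t$ and $g_C(v_i)\ge g_{X_i}(v_i)\ge0$, so the next deletion does not increase $f$. Let $Y^-$ be the longest prefix contained in both $L\setminus Q$ and $X_a$.
\end{proof}

\section{The algorithms}\label{sec:algorithms}

We first show that solving the templates is the only expensive step.

\begin{lemma}\label{lem:assemble}
Let $\mathcal T'$ be a subfamily of $\mathcal T$ that has property (b) of Lemma~\ref{lem:templates}. Given a solution of every template in $\mathcal T'$ that has one, \cutwidth{} can be solved in time $2^{O(k^{2/5}\log k)}\cdot n^{O(1)}$.
\end{lemma}
\begin{proof}
For every given solution $Y$ compute the ordering $\pi(Y)$. Let $\mathcal F$ be the family of all prefixes of these orderings that are $k$-cuts, together with $\emptyset$ and $V$. Then $|\mathcal F|\le2^{O(k^{2/5}\log k)}\cdot n^2$. Form the digraph on $\mathcal F$ with an arc from $C$ to $C'$ whenever $|C'\setminus C|\le1$, and search for a path from $\emptyset$ to $V$. Such a path is a $k$-crusade, and Lemma~\ref{lem:crusade} turns it into an ordering of width at most $k$. If there is no path, report that $\ctw(T)>k$. All this takes time polynomial in $|\mathcal F|$ and $n$.

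It remains to show that a path exists when $\ctw(T)\le k$. Fix a thin ordering. The sequence $f(X_0),\ldots,f(X_n)$ is nonnegative, and it starts and ends with $0$. Splitting it into monotone runs, we find indices
\[
0=a_0<t_1<a_1<t_2<\cdots<t_q<a_q=n
\]
such that the sequence is nondecreasing on $[a_{j-1},t_j]$ and nonincreasing on $[t_j,a_j]$ for every $j$. Each $X_{t_j}$ is a peak, so it is described by a template in $\mathcal T'$. As $X_{t_j}$ is a $k$-cut that fits this template, we are given a solution $Y_j$ with $f(Y_j)\le f(X_{t_j})$. Lemma~\ref{lem:exchange} provides a path in $\mathcal F$ from some $Y_j^-\subseteq X_{a_{j-1}}$ to some $Y_j^+\supseteq X_{a_j}$. Here $Y_1^-=\emptyset$ and $Y_q^+=V$. Moreover $Y_{j+1}^-\subseteq X_{a_j}\subseteq Y_j^+$, so there is an arc from $Y_j^+$ to $Y_{j+1}^-$. The paths therefore join into a walk from $\emptyset$ to $V$.
\end{proof}

\begin{lemma}\label{lem:tomaxcut}
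For a template in $\mathcal T$, finding a solution or deciding that there is none reduces in polynomial time to one instance of \maxcut{} with $|Z|+2$ vertices and weights $k^{O(1)}$.
\end{lemma}
\begin{proof}
For $y\in\{0,1\}^Z$ let $Y=L\cup\{v\in Z:y_v=1\}$, and put
\[
F(y)=f(Y)+(k+1)\Big(\big(|Y\cap Z|-b\big)^2+\sum_{x\in S\cup P\cup Q}\big(w(x,Y\cap Z)-\beta(x)\big)^2\Big).
\]
We have $F(y)\le k$ exactly when $Y$ is a fitting $k$-cut, and then $F(y)=f(Y)$. So it suffices to minimize $F$. By~\eqref{eq:add},
\begin{equation}\label{eq:quadratic}
f(Y)=f(L)+\sum_{v\in Z}g_L(v)y_v-\sum_{\{u,v\}\subseteq Z}w(u,v)y_uy_v .
\end{equation}
Using $y_v^2=y_v$, we can write $F(y)=c_0+\sum_vc_vy_v+\sum_{\{u,v\}}c_{uv}y_uy_v$. By Lemma~\ref{lem:templates}(a), the $c_v$ and $c_{uv}$ are integers of absolute value $k^{O(1)}$. Also $c_{uv}\ge2(k+1)-2\ge0$. Since $2y_uy_v=y_u+y_v-|y_u-y_v|$, we get
\[
-2F(y)=-2c_0+\sum_{\{u,v\}}c_{uv}|y_u-y_v|+\sum_v\lambda_vy_v,\qquad\text{where }\lambda_v=-2c_v-\sum_{u\ne v}c_{uv}.
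\]

Build a graph on $Z$ and two new vertices $x_0,x_1$. Give each pair $uv$ in $Z$ weight $c_{uv}$. Join $v\in Z$ to $x_0$ with weight $\lambda_v$ if $\lambda_v\ge0$, and to $x_1$ with weight $-\lambda_v$ otherwise. Give the edge $x_0x_1$ weight one more than the sum of all other weights. Every maximum cut separates $x_0$ from $x_1$. For a cut that does so, let $y_v=1$ for the vertices on the side of $x_1$. Its weight then equals $-2F(y)$ plus a constant independent of $y$.
\end{proof}

Lemmata~\ref{lem:templates}, \ref{lem:assemble}, and~\ref{lem:tomaxcut} together give the reduction.

\begin{theorem}\label{thm:reduction}
\cutwidth{} can be solved by $2^{O(k^{2/5}\log k)}\cdot n$ calls to an algorithm for \maxcut{} and $2^{O(k^{2/5}\log k)}\cdot n^{O(1)}$ further time. In every call the weights are bounded by $k^{O(1)}$, and the number of vertices is at most
\[
\min\big\{n+2,\ \sqrt{8k}+O(k^{2/5})\big\}.
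\]
\end{theorem}

\begin{corollary}\label{cor:transfer}
Let $\mu\ge0$. If \maxcut{} can be solved in time $2^{(\mu+o(1))h}\cdot W^{O(1)}$, then \cutwidth{} can be solved in time $2^{(\sqrt8\mu+o(1))\sqrt k}\cdot n^{O(1)}$, and also in time $2^{(\mu+o(1))n}$.
\end{corollary}
\begin{proof}
The first bound holds because $k^{2/5}\log k=o(\sqrt k)$. For the second, $k\le n^2$ gives $k^{2/5}\log k=O(n^{4/5}\log n)$.
\end{proof}

Exhaustive search has $\mu=1$. It gives time $2^{(\sqrt8+o(1))\sqrt k}\cdot n^{O(1)}$ and space $2^{O(k^{2/5}\log k)}\cdot n^{O(1)}$. Fast matrix multiplication gives our main result.

\begin{theorem}\label{thm:main}
For every $c>\sqrt8\,\omega/3$ there is an algorithm that solves \cutwidth{} on $n$-vertex semi-complete digraphs in time $2^{c\sqrt k}\cdot n^{O(1)}$. For every $c'>\omega/3$, an ordering of minimum width can be computed in time $O(2^{c'n})$. In particular, $\omega\le9/4$ gives running times $2^{2.13\sqrt k}\cdot n^{O(1)}$ and $O(1.682^n)$.
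\end{theorem}
\begin{proof}
Apply Corollary~\ref{cor:transfer} with $\mu=\omega/3+\varepsilon$ for a small $\varepsilon>0$, as Theorem~\ref{thm:williams} permits. For the second claim try all $k\le n^2$. For the numerical values, note that $\sqrt8\cdot\frac34<2.122$ and $2^{3/4}<1.682$.
\end{proof}

When digons are sparse, the templates can be solved with a satisfiability algorithm instead. The hypothesis of the next theorem is provided by~\cite{Claude,OpenAI-ETH}; none of our other results depends on those papers.

\begin{theorem}\label{thm:sparse}
Suppose that satisfiability of $3$-CNF formulas with $\ell$ clauses can be decided in time $2^{o(\ell)}$. Then, for every fixed $\Delta$, \cutwidth{} can be solved in time $2^{o(\sqrt k)}\cdot n^{O(1)}$ on semi-complete digraphs in which every vertex lies on at most $\Delta$ digons.
\end{theorem}
\begin{proof}
Let $G$ be the undirected graph of digons. If a template describes a peak $X$, then $g_L(v)=g_X(v)+w(v,X\cap Z)$ differs from $b$ by at most $\theta+\Delta+1$ for all $v\in Z$. Let $\mathcal T'$ consist of the templates in $\mathcal T$ that satisfy this bound. It has property (b), and in each of its templates $g_L$ takes only $O(\tau)$ values on $Z$.

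Fix a template in $\mathcal T'$, and encode $Y$ by $y\in\{0,1\}^Z$ as before, with $y_x=0$ for $x\notin Z$. If $|Y\cap Z|=b$, then by~\eqref{eq:quadratic} and the definition of $w$,
\[
f(Y)=f(L)-\binom b2+\sum_{v\in Z}g_L(v)y_v-\sum_{uv\in E(G[Z])}y_uy_v,\qquad
w(x,Y\cap Z)=b-y_x+\sum_{ux\in E(G)}y_u .
\]
A tree of adders counts the ones among $N$ bits with $O(N)$ gates. So $O(m)$ gates compute $|Y\cap Z|$, the number of edges of $G[Y\cap Z]$, and the number of chosen vertices with each value of $g_L$. The remaining arithmetic takes $O(\tau\log^2k)$ gates, and each of the $O(k^{2/5})$ equations $w(x,Y\cap Z)=\beta(x)$ takes $O(1)$ gates.

Hence, for each $k'\le k$, the condition that $Y$ fits and $f(Y)\le k'$ is checked by a circuit of size $O(\sqrt k)$. The circuit translates into a $3$-CNF formula with $O(\sqrt k)$ clauses. Trying all $k'$ and fixing the variables one by one, we solve the template in time $2^{o(\sqrt k)}\cdot n^{O(1)}$. Now apply Lemma~\ref{lem:assemble}.
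\end{proof}

\section{A converse reduction}\label{sec:converse}

We now encode \maxcut{} in the highest peak of a semi-complete digraph.

\begin{lemma}\label{lem:converse}
Let $H$ be an unweighted graph with $h$ vertices, all of even degree, and with $\nu$ non-adjacent pairs of vertices. Let $\rho=\lceil\sqrt{\nu+1}\rceil$, and choose $p\in\{4\rho,4\rho+1\}$ so that $n=h+p$ is even. In polynomial time one can construct a semi-complete digraph $T$ on $n$ vertices with
\[
\ctw(T)=\frac{n^2}4-\frac{\mc(H)}2\ \le\ \Big(\frac h{\sqrt8}+p\Big)^2 .
\]
\end{lemma}
\begin{proof}
Orient $H$ so that every vertex has equal indegree and outdegree. Let $I$ be a set of $p$ new vertices. To obtain $T$, join every two vertices of $V(H)\cup I$ by a digon, and delete the arcs of the orientation. Exactly half of the edges in any cut of $H$ are oriented each way, so
\[
f(X)=|X|\,(n-|X|)-\tfrac12\cut_H(X\setminus I).
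\]
Put $\kappa=n^2/4-\mc(H)/2$. The prefix of length $n/2$ shows that every ordering has width at least $\kappa$.

Let $(A,A')$ be the sides of a maximum cut of $H$. Comparing with a balanced partition, we get
\[
\frac{h^2}4-\rho^2\ \le\ \mc(H)\ \le\ |A|\,|A'|=\frac{h^2}4-\Big(|A|-\frac h2\Big)^2 .
\]
So both sides have at most $h/2+\rho$ vertices. Order $T$ by listing $A$, then $I$, then $A'$. A prefix $X$ with $A\subseteq X\subseteq A\cup I$ has $f(X)\le\kappa$. Consider a prefix $X\subseteq A$, and write $|X|=h/2+\alpha$, where $\alpha\le\rho$. Then
\[
\cut_H(X)\ge\frac{h^2}4-\alpha^2-\nu\ge\mc(H)-\alpha^2-\rho^2,
\qquad\text{so}\qquad
f(X)\le\kappa-\Big(\frac p2-\alpha\Big)^2+\frac{\alpha^2+\rho^2}2 .
\]
Since $p/2-\alpha\ge2\rho-\alpha\ge\max\{\rho,|\alpha|\}$, we get $f(X)\le\kappa$. The remaining prefixes are complements of subsets of $A'$. As $f(X)=f(V\setminus X)$, the same computation covers them. Thus $\ctw(T)=\kappa$. Finally,
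\[
\kappa\le\frac{(h+p)^2}4-\frac{h^2}8+\frac{\rho^2}2=\frac{h^2}8+\frac{hp}2+\frac{p^2}4+\frac{\rho^2}2\le\Big(\frac h{\sqrt8}+p\Big)^2 .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:converse}
Suppose that \cutwidth{} can be solved in time $2^{c\sqrt k}\cdot n^{O(1)}$, where $c>0$. Then the value $\mc(H)$ of an unweighted $h$-vertex graph $H$ can be computed
\begin{enumerate}
\item[(a)] in time $2^{(c/\sqrt8+o(1))h}$, if $H$ has even degrees and $o(h^2)$ non-adjacent pairs;
\item[(b)] in time $2^{7ch}\cdot h^{O(1)}$ in general.
\end{enumerate}
Likewise, running time $2^{o(\sqrt k)}\cdot n^{O(1)}$ for \cutwidth{} gives time $2^{o(h)}$ for all unweighted graphs.
\end{theorem}
\begin{proof}
For (a), apply Lemma~\ref{lem:converse} and compute $\ctw(T)$ by trying $k=0,1,2,\ldots$ in turn. Here $p=o(h)$, so we stop with $\sqrt k\le(1/\sqrt8+o(1))h$.

For a general graph $H$, let $O$ be the set of its vertices of odd degree. Take two disjoint copies of $H$, and join the two copies of every vertex of $O$ by an edge. The resulting graph $H'$ has $2h$ vertices, all of even degree. Also $\mc(H')=2\,\mc(H)+|O|$, since a maximum cut of $H$ can be used in both copies with the sides swapped. In Lemma~\ref{lem:converse} applied to $H'$ we have $p\le4\sqrt2\,h+5$, so $\sqrt{\ctw(T)}\le7h+5$. This proves (b) and the last claim.
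\end{proof}

Corollary~\ref{cor:transfer} multiplies the exponent by $\sqrt8$, and Theorem~\ref{thm:converse}(a) divides it by $\sqrt8$. So if the graphs in (a) have the same optimal exponent $\mu$ as graphs with polynomial weights, then the infimum of the achievable constants $c$ for \cutwidth{} is exactly $\sqrt8\mu$.

\section{Conclusions}\label{sec:conclusions}

We have shown that, to compute the cutwidth of a semi-complete digraph, it is enough to examine $2^{o(\sqrt k)}\cdot n^{O(1)}$ of its $k$-cuts. The exponential work lies entirely in finding them, and that task is \maxcut{} on about $\sqrt{8k}$ vertices. Any faster algorithm for \maxcut{} with small weights therefore speeds up \cutwidth{} at once.

Our two reductions do not quite form an equivalence. The first produces graphs with polynomial weights, which come from the side equations of a template. The second starts from unweighted graphs, and it attains the factor $\sqrt8$ only on almost complete graphs with even degrees. Can the side equations be enforced in an unweighted graph with $O(\sqrt k)$ vertices? If so, running time $2^{o(\sqrt k)}\cdot n^{O(1)}$ for \cutwidth{} would be equivalent to running time $2^{o(h)}$ for unweighted \maxcut.

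Finally, our exchange argument relies on the objective being a maximum over prefixes, since it makes no attempt to keep the cuts between peaks optimal. It does not apply to \textsc{Optimal Linear Arrangement} or \textsc{Feedback Arc Set}, the other two problems treated in~\cite{FP}. We do not know whether they reduce to \maxcut{} in a similar way.

\end{document}
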